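# Maximal Efficiency of the Collisional Penrose Process on the ISCO: Arbitrary Black Hole Spin and Arbitrary Reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal efficiency $\eta=(\text{extracted energy})/(\text{input energy})$ of a collision between a particle on the prograde ISCO of a Kerr black hole and a particle arriving from infinity. The masses and the number of products are unrestricted. For non-spinning particles on orbits of any inclination, we obtain the maximum in closed form for every black hole spin $a<M$. It exceeds unity exactly when $a>2\sqrt2M/3$, equals $2.26$ at $a=0.998M$, and tends to $2(2+\sqrt3)\approx7.46$ as $a\to M$. For spinning particles in the equatorial plane of an extreme black hole, we conserve both the 4-momentum and the spin tensor and find the sharp value $12.47$, also in closed form. The previously reported values $8.442$ and $12.54$ rest on weaker collision rules, under which we show that the efficiency is unbounded.

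## 1. INTRODUCTION

Negative-energy orbits in the ergoregion allow a Kerr black hole to give up rotational energy [1]. A decay gains little [2], and collisions were proposed as a more efficient channel [3]. The center of mass energy can diverge near an extreme horizon [4], but the escaping energy stays finite. For two particles from infinity, the efficiency reaches $(2+\sqrt3)^2$ [5,6], with larger values reported for spinning particles [7]. Chen, Wang and Shao [8] recently proved that geodesic particles supplied from infinity can gain energy only if $a>M/\sqrt2$. Their analysis excludes particles already in orbit.

A particle on the innermost stable circular orbit (ISCO) is a natural target, because accretion places it there without tuning. Compton scattering off orbiting plasma was studied in [3], and the center of mass energy of ISCO collisions in [9]. Okabayashi and Maeda [10] calculated the efficiency for $a=M$ in two equatorial reactions, elastic scattering and photoemission. They found $2.562$ and $7$ without particle spin, and $8.442$ and $12.54$ with it. They left the non-extreme black hole open.

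Here we solve the non-extreme problem for non-spinning particles, maximizing over all reactions and all orbits. We also find the corresponding maximum for spinning particles at $a=M$. The method is to bound the escaping energy by a non-negative quantity conserved in the collision, and then to construct a collision that saturates the bound. A quantity of this kind, built from a null direction of zero Killing energy, is used in [8] for a different purpose. Ours is built from negative-energy directions and is adapted to the incoming particle.

Section 2 collects the equations of motion and the constraints on orbits that reach infinity. Section 3 derives the maximal efficiencies, and Section 4 summarizes them. Appendix A proves some elementary estimates, and Appendix B examines the collision rules of [10]. We set $c=G=M=1$.

## 2. BASIC EQUATIONS

### 2.1 Equations of motion

Let $\Delta=r^2-2r+a^2$. We write $p^{(0)},\dots,p^{(3)}$ for the time, radial, polar and azimuthal components of the 4-momentum in the Carter tetrad, as in [7,10].

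A spinning particle of mass $\mu$ moves in the equatorial plane, with specific spin $s\in[-1,1]$ normal to it. Under the condition $S^{(a)(b)}p_{(b)}=0$, its spin tensor and conserved quantities are [7]

$$S^{(0)(1)}=-sp^{(3)},\qquad S^{(0)(3)}=sp^{(1)},\qquad S^{(1)(3)}=sp^{(0)},\tag{1}$$

$$E=\frac{\sqrt\Delta}{r}p^{(0)}+\frac{ar+s}{r^2}p^{(3)},\qquad Y:=J-(a+s)E=r(1-\sigma)p^{(3)},\tag{2}$$

where $\sigma=s^2/r^3$. We require its world line to be timelike, which gives [7]

$$(p^{(0)})^2-(p^{(1)})^2=\mu^2+(p^{(3)})^2\ge c^2(p^{(3)})^2,\qquad c:=\frac{1+2\sigma}{1-\sigma}.\tag{3}$$

The radial velocity then has the sign of $p^{(1)}$. Photons have $s=0$.

Non-spinning particles may leave the equatorial plane. For $E>0$, put $y=Y/E$ and $\nu=\mu/E$. With the Carter constant $Q$, the radii $x$ on the orbit satisfy [11]

$$\Phi(x,y)^2-y^2-Q/E^2-\nu^2x^2\ge0,\qquad \Phi(x,y):=\frac{x^2-ay}{\sqrt{\Delta(x)}}>0.\tag{4}$$

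Equality holds at turning points. At a point of the equator with radius $r$, Eq. (2) holds, $Q=(rp^{(2)})^2$, $rp^{(0)}=E\Phi$, and the left side of (4) equals $(rp^{(1)}/E)^2$.

### 2.2 The innermost stable circular orbit

For non-spinning particles, $r$ will denote the prograde ISCO radius, and $\Delta=\Delta(r)$. The formulas of [11] can be written as

$$a=\tfrac13\sqrt r\,\big(4-\sqrt{3r-2}\big),\qquad \sqrt\Delta=2(\sqrt r-a),\qquad \frac{p^{(a)}}{\mu}=\frac{(2,0,0,1)}{\sqrt3}.\tag{5}$$

The specific energy is $\mathcal E=\sqrt{1-2/(3r)}$. The ISCO lies inside the ergoregion, $r<2$, exactly when $a>a_c:=2\sqrt2/3$. For $a_c<a<1$ we define

$$N=\sqrt{2/r-1},\qquad w=\sqrt{1+N^2/\mathcal E^2}=\frac{2}{\sqrt{3r-2}}.\tag{6}$$

The prograde and retrograde circular photon orbits have

$$\rho_\pm=2+2\cos\!\big[\tfrac23\arccos(\mp a)\big],\qquad y_\pm=\pm\rho_\pm^{3/2},\qquad a=\pm\tfrac12\sqrt{\rho_\pm}\,(3-\rho_\pm).$$

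We call an equatorial photon with $y=y_\pm$ critical. Its radial potential is proportional to $x(x-\rho_\pm)^2(x+2\rho_\pm)$. At the ISCO it therefore has $|p^{(1)}|=\zeta_\pm E$, where

$$\zeta_\pm=|r-\rho_\pm|\sqrt{\frac{r+2\rho_\pm}{r\Delta}}.\tag{7}$$

We define three rapidities by

$$\sinh\alpha=N\zeta_-,\qquad \sinh\beta=N\zeta_+,\qquad \tanh\chi=\frac{\cosh\alpha-w}{\sinh\alpha}.\tag{8}$$

The last equation is equivalent to $w\cosh\chi=\cosh(\alpha-\chi)$. Appendix A shows that $\chi>\beta$.

### 2.3 Constraints on the orbits

We call a particle *unbound* if it comes from infinity or escapes there. It then has $E>0$ and $E\ge\mu$. Constraints (i) and (ii) concern non-spinning unbound particles at the ISCO, for $a_c<a<1$. Constraint (iii) concerns spinning particles for $a=1$.

**(i) If the orbit has a turning point $x_t\le r$, then**

$$p^{(0)}\le2E,\qquad |p^{(1)}|\le\zeta_+E.\tag{9}$$

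To see this, note that

$$\partial_x\Phi=\frac{(x-1)\,[ay-G(x)]}{\Delta(x)^{3/2}},\qquad G(x)=2x-x^2+\frac{2(1-a^2)x}{x-1},$$

and that $G$ is decreasing. The orbit covers all $x\ge x_t$, so (4) gives $\Phi(x,y)\ge\Phi(x_t,y)$ there. Hence $\partial_x\Phi\ge0$ at $x_t$, and therefore also at $r$. This reads

$$\frac{r^2-ay}{\Delta}\le\frac{2r}{r-1},\tag{10}$$

which gives $p^{(0)}\le2E\sqrt\Delta/(r-1)\le2E$.

If $y\ge y_+$, then $(rp^{(1)}/E)^2\le\Phi(r,y)^2-y^2\le\Phi(r,y_+)^2-y_+^2=r^2\zeta_+^2$.

If $y<y_+$, let $x_m\in[\rho_+,r]$ minimize $\Phi(\cdot,y')$ for $y'\in[y,y_+]$, and put $H(y')=\Phi(r,y')^2-\Phi(x_m,y')^2$. Inequality (10) also holds for $y'$, so

$$\frac{dH}{dy'}=2a\left[\frac{2x_m}{x_m-1}-\frac{r^2-ay'}{\Delta}\right]\ge0.$$

Thus $(rp^{(1)}/E)^2\le\Phi(r,y)^2-\Phi(x_t,y)^2\le H(y)\le H(y_+)=r^2\zeta_+^2$.

**(ii) The quantity $\delta:=y-y_-$ is non-negative, and**

$$\rho_-^2\nu^2+(rp^{(2)}/E)^2\le\tfrac89\,\delta\,(12-\delta).\tag{11}$$

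Indeed, the orbit passes through $x=\rho_-\in(3,4)$. By (4), the left side of (11) is at most

$$\Phi(\rho_-,y)^2-y^2=\frac{4\rho_-^{3/2}}{\rho_--1}\,\delta-\left[1-\frac{(\rho_--3)^2}{(\rho_--1)^2}\right]\delta^2 .$$

This is negative for $\delta<0$. The coefficient of $\delta$ is at most $32/3$, and the bracket is at least $8/9$.

**(iii) Spinning particles near the extreme horizon.** For $a=1$, Eq. (2) at radius $x$ gives

$$X:=2E-J=\frac{x-1}{x}\Big[(1-s)p^{(0)}-\Big(x+1+\frac sx\Big)p^{(3)}\Big].\tag{12}$$

Consider an unbound particle at $x\le1+\epsilon$, with $\epsilon$ small. All error terms below are uniform in the particle.

First, $|p^{(3)}|\le14E$. For $|s|\ge1/2$, this follows from (3), which gives $|p^{(3)}|\le\mu$. For $|s|\le1/2$, evaluating (2) at $x=4$ gives $|Y|<10E$, which suffices.

Second, if $p^{(0)}/E$ is bounded by a fixed constant, then

$$E=(1+s)p^{(3)}[1+O(\epsilon)],\qquad -0.3<s<0.5.\tag{13}$$

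The first relation follows from (2). Together with (3) and $\mu\le E$, it requires $c^2-1\le(1+s)^2+O(\epsilon)$. This fails for $s\le-0.3$, for $0.5\le s\le0.6$ and for $s\ge0.6$, where $c^2-1$ exceeds $0.68$, $2.9$ and $6$, respectively.

Third, suppose the orbit has a turning point at $x_t\le1+\epsilon$. There $(p^{(0)})^2\le(p^{(3)})^2+E^2$, so (13) applies. Since $(1-s)^2[1+(1+s)^2]\le(2+s)^2-0.2$ for $s\ge-0.3$, Eq. (12) gives $X<0$. Because $X$ is conserved, at all $x\le1+\epsilon$ on the orbit we have

$$p^{(0)}\le\Big[\frac{2+s}{1-s}+O(\epsilon)\Big]p^{(3)},\tag{14}$$

and (13) holds there too.

## 3. MAXIMAL EFFICIENCY OF COLLISION OF PARTICLES

Particle 1 is on the ISCO and particle 2 comes from infinity. They collide at one point and produce any finite number of particles, which then move freely. The efficiency is

$$\eta=\frac{E_{\rm out}}{E_1+E_2},$$

where $E_{\rm out}$ is the total energy of the escaping products. By the maximal efficiency we mean the supremum of $\eta$.

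We impose conservation of the total 4-momentum and the total spin tensor. These are the laws postulated in [7]; see [12] for a flat-space study. By (1), they state that

$$\sum_i p_i^{(a)}\quad\text{and}\quad\sum_i s_i\,p_i^{(a)}\quad\text{are conserved.}\tag{15}$$

### 3.1 Non-spinning particles

For $a\le a_c$, no product can have negative energy, so $\eta\le1$. Forward scattering of a very energetic tangential photon approaches this value. From now on we take $a_c<a<1$, and we show that the maximal efficiency is

$$\eta_0:=\frac{1+w\cosh\chi}{1+\cosh(\chi-\beta)}>1.$$

#### 3.1.1 A family of bounds

For each particle at the collision point, define

$$T=\frac{ap^{(0)}+\sqrt\Delta\,p^{(3)}}{r}=\frac{aE-N^2Y}{\sqrt\Delta},\qquad \mathbf q=(q_1,q_2)=N(-p^{(1)},p^{(2)}).$$

The components $(T,\mathbf q,E)/N$ refer to an orthonormal frame, so that

$$T^2=|\mathbf q|^2+E^2+N^2\mu^2,\qquad T>0.\tag{16}$$

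Particle 1 has $(T,\mathbf q,E)=E_1(w,\mathbf 0,1)$. An ingoing retrograde critical photon has $T=E\cosh\alpha$.

For $\mathbf v=(v_1,v_2)$ with $|\mathbf v|<1$ and $\gamma=(1-|\mathbf v|^2)^{-1/2}$, put

$$K_{\mathbf v}(p)=\gamma\,(T-\mathbf v\cdot\mathbf q)+E.$$

This is linear in $p$, so its sum is conserved. By (16), $K_{\mathbf v}\ge|E|+E$. It is therefore non-negative for every product, and at least $2E$. Used alone, this fact gives a bound of Wald's type [2].

The escape condition strengthens it. An escaping product is either outgoing or has a turning point at $x_t\le r$. By (9), it has $q_1=E\sinh u$ with $u\le\beta$. Define $\omega$ by $\sinh\omega=\gamma v_1$, so that $\cosh\omega=\gamma\sqrt{1-v_2^2}$. If $\omega\ge\beta$, then

$$\gamma(T-\mathbf v\cdot\mathbf q)\ge\cosh\omega\sqrt{T^2-q_2^2}-q_1\sinh\omega\ge E\cosh(\omega-u)\ge E\cosh(\omega-\beta).$$

Summing over the products gives

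$$g(\mathbf v)\,E_{\rm out}\le K_{\mathbf v}(p_1)+K_{\mathbf v}(p_2),\qquad g(\mathbf v):=1+\cosh\max(\omega-\beta,0).$$

Since $K_{\mathbf v}(p_1)=(1+w\gamma)E_1$, we obtain

$$\eta\le F(\mathbf v):=\frac{1+w\gamma}{g(\mathbf v)}\qquad\text{whenever}\qquad T_2-wE_2\le\mathbf v\cdot\mathbf q_2.\tag{17}$$

Here $T_2$ and $\mathbf q_2$ belong to particle 2.

Put $h=\tanh\chi\tanh\beta$. We claim that $F\le\eta_0$ on the following two sets:

- the arc $\mathbf v=(\tanh\chi\cos\varphi,\ \sqrt h\sin\varphi)$, with $|\varphi|\le\pi/2$;
- the disk $|\mathbf v|^2\le h$.

The inequality $1+w\gamma\le\eta_0[1+\cosh(\omega-\beta)]$ is equivalent to

$$\frac{\eta_0-1}{\gamma}+\eta_0\cosh\beta\left[\sqrt{1-v_2^2}-v_1\tanh\beta\right]\ge w.\tag{18}$$

Equality holds at $\varphi=0$. On the arc, $\gamma$ is largest at $\varphi=0$, because $\chi>\beta$. The bracket is smallest there, because

$$\sqrt{1-h\sin^2\varphi}\ge1-h(1-\cos\varphi),$$

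as squaring shows. Hence (18) holds on the whole arc, which proves the claim where $\omega\ge\beta$.

As $|\varphi|$ grows, $\gamma$ decreases and $\omega$ decreases from $\chi$ to $0$. At the point where $\omega=\beta$, (18) gives $1+w\gamma\le2\eta_0$. On the rest of the arc and on the disk, $\gamma$ is smaller and $g\ge2$. This proves the claim.

#### 3.1.2 Choice of the bound for a given incoming particle

It remains to satisfy the condition in (17) with some $\mathbf v$ on the arc or in the disk. Normalize $E_2=1$, and let $p^{(a)}$ and $\nu\le1$ refer to particle 2. Define

$$B=y_1-y_-,\qquad D=\frac{B}{\sqrt\Delta}=\frac{\cosh\alpha-w}{N^2},\qquad z=\frac{y_1-y_2}{\sqrt\Delta}=\frac{T_2-w}{N^2},\qquad\lambda=\frac zD.$$

The condition is $\mathbf v\cdot\mathbf q_2\ge N^2z$. Constraint (ii) applies with $\delta=(1-\lambda)B$, so $\lambda\le1$. The mass shell (16), for particle 2 and for the critical photon, gives

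$$(p^{(1)})^2+(p^{(2)})^2+\nu^2=N^2z^2+2wz+\mathcal E^{-2},\qquad \zeta_-^2=N^2D^2+2wD+\mathcal E^{-2}.\tag{19}$$

We use the following estimates, proved in Appendix A:

$$8.9<B<9.36,\qquad 0.4\le k:=\frac{\tanh\beta}{\tanh\chi}<1,\qquad \frac{2wh}{N^2(1-h)}\ge3.6.\tag{20}$$

*Case $z\le3.6$.* If $z\le0$, take $\mathbf v=0$. Otherwise take $\mathbf v$ parallel to $\mathbf q_2$, with $|\mathbf v|^2=h$. By (19) and the last estimate in (20),

$$(\mathbf v\cdot\mathbf q_2)^2\ge hN^2(N^2z^2+2wz)\ge N^4z^2,$$

as required.

*Case $z>3.6$.* Now (19) gives $p^{(0)}>2$. By (9), particle 2 has not passed a turning point and is ingoing. The maximum of $\mathbf v\cdot\mathbf q_2$ on the arc is

$$N\tanh\chi\,\sqrt{(p^{(1)})^2+k(p^{(2)})^2}.$$

Also $N^2z=\lambda N\zeta_-\tanh\chi$. We therefore need $(p^{(1)})^2+k(p^{(2)})^2\ge\lambda^2\zeta_-^2$. By (19), this is

$$\nu^2+(1-k)(p^{(2)})^2\le(1-\lambda)\left[2wz+(1+\lambda)\mathcal E^{-2}\right].$$

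We have $1-k\le0.6$ and $0.6\rho_-^2>r^2$. By (11), the left side is at most $8\delta(12-\delta)/(15r^2)$. Using $\lambda B=z\sqrt\Delta$, it suffices to show

$$\tfrac8{15}B\,\big(12-B+z\sqrt\Delta\big)\le2wr^2z+(1+\lambda)\,r^2\mathcal E^{-2}.\tag{21}$$

The left side of (21) is at most $14.8+5z\sqrt\Delta$. From $r^2/(3r-2)\ge8/9$ we get $2wr^2\ge3.77r$ and $r^2\mathcal E^{-2}\ge8r/3$. The right side is therefore at least $3.77rz+2.66r+0.28z\sqrt\Delta$. Since $\sqrt\Delta\le r-1$, the right side exceeds the left by at least

$$z(4.72-0.95r)+2.66r-14.8\ge2.19-0.76r>0.$$

Hence $\eta\le\eta_0$ for every incoming particle and every reaction.

#### 3.1.3 The optimal collision

Take three ingoing equatorial photons with $(T,q_1,E)$ equal to

$$p_2=E_2(\cosh\alpha,\sinh\alpha,1),\qquad p_3=E_3(\cosh\beta,\sinh\beta,1),\qquad p_4=|E_4|(\cosh\chi,\sinh\chi,-1).$$

The equation $p_1+p_2=p_3+p_4$ is equivalent to conservation of $E$ and of two further combinations,

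$$T\cosh\chi-q_1\sinh\chi+E\qquad\text{and}\qquad T\sinh\chi-q_1\cosh\chi.$$

Both combinations vanish on $p_4$. They give $E_3=\eta_0(E_1+E_2)$ and

$$\frac{E_2}{E_1}=\frac{w\sinh\chi-\eta_0\sinh(\chi-\beta)}{\sinh(\alpha-\chi)+\eta_0\sinh(\chi-\beta)}.$$

The denominator is positive. The numerator, multiplied by $1+\cosh(\chi-\beta)$, equals $w\sinh\chi+w\sinh\beta-\sinh(\chi-\beta)>0$. Also $E_4=(1-\eta_0)(E_1+E_2)<0$. The collision is thus kinematically allowed.

Photons 2 and 3 are critical. Now lower $\alpha$ and $\beta$ slightly, and recompute $\chi$ from (8). Then $y_2$ is just above $y_-$, so photon 2 arrives from infinity. Likewise $y_3$ is just above $y_+$, so photon 3 is reflected outside $\rho_+$ and escapes. The efficiency changes continuously. We conclude that

$$\boxed{\ \eta_{\max}(a)=\eta_0=\frac{1+w\cosh\chi}{1+\cosh(\chi-\beta)}\qquad(a_c<a<1),\ }\tag{22}$$

with $w$, $\beta$ and $\chi$ given by (6)–(8).

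For $a\to1$, put $\epsilon=r-1\simeq[4(1-a)]^{1/3}$. Up to relative errors $O(\epsilon)$, we have $w=2$, $e^\beta=(2+\sqrt3)(1-\sqrt{\epsilon/2})$ and $e^{-\chi}=\sqrt\epsilon/3$. Hence

$$\eta_{\max}=2(2+\sqrt3)\left[1-\Big(1+\tfrac2{\sqrt3}+\tfrac1{\sqrt2}\Big)[4(1-a)]^{1/6}+O\big((1-a)^{1/3}\big)\right].\tag{23}$$

The limiting factor $2(2+\sqrt3)$ agrees with the photon energy found in [6] at $a=1$ for a critical particle with no radial momentum.

Ordinary Compton scattering comes close to (22). Keep the directions of photons 2 and 3, and let particle 4 have the mass of particle 1. Its mass shell gives

$$E_3=\frac{\mathcal AE_1E_2}{\mathcal BE_1+\mathcal CE_2},$$

with $\mathcal A=w\cosh\alpha-1$, $\mathcal B=w\cosh\beta-1$ and $\mathcal C=\cosh(\alpha-\beta)-1$. At $E_2/E_1=\sqrt{\mathcal B/\mathcal C}$, the efficiency is

$$\eta_{\rm C}=\frac{\mathcal A}{(\sqrt{\mathcal B}+\sqrt{\mathcal C})^2}.\tag{24}$$

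This also tends to $2(2+\sqrt3)$ as $a\to1$.

### 3.2 Spinning particles

We now take $a=1$ and equatorial motion, with $|s_i|\le1$ for all particles. As in [10], the collision occurs at $r=1+\epsilon$ with $\epsilon\to0$, and particle 1 has $p^{(1)}=0$ and $X=o(\epsilon)E_1$. Its spin is fixed in the timelike range $(3-\sqrt{13})/2<s_1<1$ found there.

Define

$$p^\pm=p^{(0)}\pm p^{(1)},\qquad \psi(s)=\frac{1-s^2}{2+s},\qquad \kappa(s)=\frac{(1+s)(2+s)}{1+2s^2}.$$

By (2) and (12), particle 1 satisfies

$$E_1=[1+o(1)]\,\psi(s_1)\,p_1^+.\tag{25}$$

The derivative $\kappa'$ has the sign of $1-2s-2s^2$. The maximum of $\kappa$ on $[-1,1]$ is therefore $\kappa_*=(5+3\sqrt3)/4$, reached at $s_*=(\sqrt3-1)/2$. We show that the maximal efficiency is

$$\eta_*:=\kappa_*\Big(\kappa_*+\sqrt{\kappa_*^2-1}\Big).$$

#### 3.2.1 Upper bound

We first show that every escaping product obeys

$$E\le[\eta_*\psi(s)+o(1)]\,p^+,\tag{26}$$

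with a uniform error. If it is outgoing, then $p^+\ge p^{(0)}\ge c|p^{(3)}|$, and (2) gives $E\le[\kappa\psi+O(\epsilon)]p^+$.

If it is ingoing, it must turn around, so (13) and (14) apply. Put $\xi=p^+/(cp^{(3)})$. By (3) and (14),

$$\xi+\xi^{-1}\le\frac{p^++p^-}{cp^{(3)}}\le2\kappa+O(\epsilon).$$

Hence

$$\frac E{p^+}=\frac{1+s}{c\,\xi}[1+O(\epsilon)]\le\psi\,\kappa\big(\kappa+\sqrt{\kappa^2-1}\big)+o(1),\tag{27}$$

which proves (26).

The function $\psi=2-s-3/(2+s)$ is concave and non-negative on $[-1,1]$. Let $\ell(s)$ be its tangent line at $s_1$. With $j=1/(2+s_1)\in(1/3,0.59)$, we have $\ell(-1)=3(1-j)^2$ and $\ell(1)=(1-3j)^2$. Thus

$$0\le\psi\le\ell\le\tfrac43\qquad\text{on }[-1,1].$$

Since $\ell$ is affine, $\sum\ell(s_i)p_i^+$ is conserved by (15). Summing (26) and using (25) gives

$$E_{\rm out}\le\eta_*\big[E_1+\tfrac43p_2^+\big]+o(1)(E_1+p_2^+).\tag{28}$$

If $p_2^+\le\frac34E_2$, this proves $\eta\le\eta_*+o(1)$.

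For $p_2^+>\frac34E_2$, we use another conserved sum, that of $W=(1-s)(p^{(0)}+p^{(3)})\ge0$. Every particle obeys

$$E\le\tfrac43W+O(\epsilon)p^{(0)}.\tag{29}$$

For $p^{(3)}\le0$ this is immediate from (2). For $p^{(3)}>0$, Eq. (3) gives

$$\frac{(1+s)p^{(3)}}{p^{(0)}+p^{(3)}}\le\frac{1+s}{1+c}=(1-s)\frac{(1+s)^2}{2+s^2}+O(\epsilon),$$

and $(1+s)^2\le\frac43(2+s^2)$.

It remains to bound $W$ for the two initial particles.

- Particle 1 has $W=[3+o(1)]E_1/(1+s_1)<4.4E_1$.
- If particle 2 is outgoing, it has turned around. Then (13) and (14) give $W<4.4E_2$.
- If particle 2 is ingoing, then $p^{(0)}\le p^-=[\mu^2+(p^{(3)})^2]/p^+$. This is a bounded multiple of $E_2$, so (13) applies. It gives $p^{(3)}<1.43E_2$, then $p^{(0)}<4.07E_2$, and finally $W<7.2E_2$.

In each case $p^{(0)}/E$ is bounded. Summing (29) gives $\eta\le9.6+o(1)<\eta_*$. Hence $\limsup_{\epsilon\to0}\eta\le\eta_*$ for every reaction.

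#### 3.2.2 The optimal collision

Give all four particles of a two-body reaction the spin $s=s_*$. The second law in (15) then follows from the first.

Let particle 2 have $E_2=\mu_2$ and $Y_2=0$. At radius $x$ it has $p^{(3)}=0$ and $p^{(0)}=xE_2/(x-1)$, so it falls from infinity on a timelike orbit. At the collision, $p_2^+\to0$ and $p_2^-\to\infty$.

Fix a small $d>0$, and let $c_*$ be the value of $c$ at $r=1$. Choose particle 3 ingoing, with

$$p_3^+=(1-d)\,p_1^+,\qquad \frac{p_3^{(0)}}{p_3^{(3)}}=\frac{2+s}{1-s}-d,\qquad \mu_3^2=(c_*^2-1+d)\,(p_3^{(3)})^2.$$

Its orbit is timelike, because $|p^{(3)}|$ and $c$ are both largest at the horizon. For small $d$, its specific energy is close to $(1+s_*)/\sqrt{c_*^2-1}\approx1.28>1$.

To see that it escapes, solve (2) for $p^{(0)}$ at radius $x$:

$$x(1-\sigma)\,p^{(0)}=\Big(x+1+\frac sx\Big)E+\Big(1+\frac sx\Big)\frac{X}{x-1}.\tag{30}$$

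By (12), $X<0$ and $|X|=O(d\epsilon)E$. The last term in (30) makes $p^{(0)}$ decrease inward, so the particle is reflected outside the horizon. For $x\ge r$, the same equation gives

$$[x(1-\sigma)p^{(1)}]^2\ge E^2\big[(x+1-O(d))^2-1-x^2\big]>0.$$

The particle therefore reaches infinity.

The remaining momentum $p_4=p_1+p_2-p_3$ has $p_4^+\ge d\,p_1^+$, $p_4^-\to\infty$ and bounded $p_4^{(3)}$. It describes a heavy particle, which satisfies (3) down to the horizon.

Let $\epsilon\to0$, and then $d\to0$ and $\mu_2/\mu_1\to0$. Inequality (27) becomes an equality and $p_3^+\to p_1^+$. Thus the maximal efficiency is

$$\boxed{\ \eta_{\max}=\eta_*=\frac{5+3\sqrt3}{16}\left(5+3\sqrt3+\sqrt{36+30\sqrt3}\right)\approx12.47.\ }\tag{31}$$

## 4. CONCLUDING REMARKS

Table I lists values of the closed formulas. Equation (22) is the maximum over all reactions and orbits of non-spinning particles. Its extreme limit exceeds the value $7$ of [10], and Compton scattering already approaches that limit.

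The limit is approached only as $(1-a)^{1/6}$. At Thorne's spin $a=0.998$ [13], no single collision of non-spinning particles on the ISCO can return more than $2.26$ times its input.

**Table I.** Efficiencies of collisions with an ISCO particle.

| $a$ | particles | maximum over all reactions | Compton, Eq. (24) | Ref. [10] |
|---|---|---|---|---|
| $\le2\sqrt2/3$ | non-spinning | 1 | – | – |
| 0.99 | non-spinning | 1.59 | 1.45 | – |
| 0.998 | non-spinning | 2.26 | 2.13 | – |
| 0.9999 | non-spinning | 3.56 | 3.47 | – |
| $\to1$ | non-spinning | 7.46 | 7.46 | 2.562, 7 |
| 1 | spinning | 12.47 | – | 8.442, 12.54 (see Appendix B) |

Particle spin raises the extreme value from $7.46$ to $12.47$, which supports the qualitative conclusion of [10]. However, no reaction obeying (15) reaches the value $12.54$.

The value $8.442$ is also excluded in the setting of [10], where $\mu_2=\mu_1$ and $X_2$ is of order $E_2$. There $p_2^+=O(\epsilon)E_2$ and $E_1\le0.835\mu_1$. Equation (28) then gives $\eta<5.7$.

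All results use the test-particle approximation. Equation (31) further assumes aligned spins and collisions at a single point. The maximum for spinning particles around a non-extreme black hole remains open.

## Appendix A. Estimates at the ISCO

Let $a_c<a<1$, and put $n=\sqrt{3r-2}\in(1,2)$. From (5), $\Delta/(r-1)^2=4(n^2+2)/[3(1+n)^2]$. This and direct algebra give

$$\tfrac89(r-1)^2\le\Delta\le(r-1)^2,\qquad w(r-1)\le1,\qquad \tfrac32\le\mathcal E^{-2}\le\tfrac32w^2.\tag{A1}$$

**The range of $B$.** The ISCO ratio $J/E=\frac23\sqrt r\,(2+1/n)$ increases with $r$, from $2$ to $5\sqrt2/3<2.36$. The relation between $a$ and $\rho_-$ gives $3.948<\rho_-<4$. The retrograde critical photon therefore has $-J/E=\frac12\sqrt{\rho_-}(\rho_-+3)\in(6.9,7)$. Adding the two gives $8.9<B<9.36$. By (A1),

$$8.9\,w\le D<\frac{10}{r-1}.\tag{A2}$$

**The range of $\zeta_+$.** Since $\rho_+$ lies between the horizon and $r$, we have $(r-\rho_+)^2<\Delta$, and so $\zeta_+^2<3$.

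For the lower bound, $a>a_c$ gives $\rho_+<1.42$. Moreover,

$$\tfrac14(\rho_+-1)^2(4-\rho_+)=1-a^2=(r-1)^2-\Delta\le\tfrac19(r-1)^2.$$

Hence $\rho_+\le1+0.42(r-1)$. The function $(r-\rho)^2(r+2\rho)$ decreases in $\rho$ on $(0,r)$. Thus $\zeta_+^2\ge0.58^2\times2.42>0.81$, and

$$0.9N\le\sinh\beta<\sqrt3N.\tag{A3}$$

**The range of $\chi$.** By (8) and (19),

$$\sinh^2\chi=\frac{N^2D^2}{2wD+\mathcal E^{-2}}.$$

Equations (A1) and (A2) give $D(D-8w)\ge8w^2\ge4\mathcal E^{-2}$. Hence $\sinh\chi\ge2N$. In particular, $\chi>\beta$ and $k<1$.

**The lower bound on $k$.** We have $\tanh^2\chi\le N^2/(N^2+2w/D)$. Also $2w/D\ge(r-1)/5\ge(1-2N^2)/5$. With (A3),

$$k^2\ge\frac{0.81\,(1+3N^2)}{5\,(1+0.81N^2)}>0.16.$$

**The last estimate in (20).** The ratio $h/(1-h)=\sinh\chi\sinh\beta/\cosh(\chi-\beta)$ increases with both $\chi$ and $\beta$. We may therefore evaluate it at $\sinh\chi=2N$ and $\sinh\beta=0.9N$. There $\sinh(\chi-\beta)\le1.1N$, so

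$$\cosh^2(\chi-\beta)\le1+1.21N^2\le w^2.$$

This gives $h/(1-h)\ge1.8N^2/w$, as claimed.

## Appendix B. The collision rules of Ref. [10]

The calculations in [7,10] impose conservation of $E$, $J$, the sum of the spins, and $p^{(1)}$. When the spins differ, these four conditions do not imply (15).

Reference [10] takes $s_3=s_1$ and $s_4=s_2$. With this choice, (15) gives

$$(s_1-s_2)\,\big(p_3^{(a)}-p_1^{(a)}\big)=0.$$

Both of its spinning optima have $s_1\ne s_2$. The full conservation laws then allow no energy transfer at all.

Conversely, the four conditions alone give no maximum once the choice $s_3=s_1$ is dropped. This possibility was mentioned in [7] but not analyzed. Take four equal masses $\mu$, with $s_1=-s_2=s>0$ small and $s_3=s_4=0$. Let $E_2=\mu$ and $Y_2=0$. Then $X_2=(1+s)\mu$ and $p_2^{(1)}=-\mu/\epsilon+O(1)$.

By (2) and (30), the four conditions assign to the non-spinning products the total momentum

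$$\big(P^{(0)},P^{(1)},P^{(3)}\big)=\frac\mu\epsilon\,(1+s,\,-1,\,0)+O(1).$$

Its invariant mass is of order $\mu/\epsilon$. Split it into two particles, with particle 3 emitted in the direction $(p^{(1)},p^{(3)})/p^{(0)}\to(\sqrt8/3,\,1/3)$. Then $E_3\simeq p_3^{(3)}$ is of order $\mu/\epsilon$.

Particle 3 is outgoing and, by (12), has $0<X_3=O(\epsilon)E_3$. Equation (30) gives

$$(xp^{(1)})^2\ge E_3^2\big[(x+1)^2-1-x^2\big]>0,$$

so it escapes. Hence $\eta\to\infty$ as $\epsilon\to0$.

This divergence is unphysical, because the total local energy $p^{(0)}$ has been multiplied by $1+s$ in the collision. Imposing (15) removes it and leads to (31).
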